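\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vinner}[1]{(\!({#1})\!)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}

\title{A short proof of the Navier-Stokes limit for invariant measures
of the $3$D Navier-Stokes-Voigt equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} The Navier-Stokes-Voigt equations are a
globally well-posed regularization of the three-dimensional
Navier-Stokes equations, depending on a length $\alpha>0$. A theorem of
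Ramos and Titi states that, as $\alpha\to0$ at fixed viscosity, their
invariant measures converge along a subsequence to a strong stationary
statistical solution of the Navier-Stokes equations. We give a short,
self-contained proof of this theorem, for both periodic and no-slip
boundary conditions. Test functionals written in the energy inner
product of the model give two exact identities for every invariant
measure, and we pass to the limit in these identities with the theorems
of Vitali and Fatou. No attractor, no regularity beyond $H^1$, and no
approximation of the test functionals is needed.

\vskip 0.25in

\noindent{\bf MSC:} 76D06, 76D05, 35Q30, 37L40

\vskip 0.25in

\noindent{\bf Keywords:} Navier-Stokes-Voigt, invariant measures,
stationary statistical solutions, mean energy inequality.

\section{Introduction}

This note concerns the Navier-Stokes-Voigt (NSV) system
\begin{equation}
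\label{nsv}
\partial_t(\bv-\alpha^2\Delta\bv)-\nu\Delta\bv+(\bv\cdot\nabla)\bv
+\nabla p=\bbf,\qquad \nabla\cdot\bv=0,
\end{equation}
posed either in a smooth bounded domain $\Omega\subset\R^3$, with
$\bv=0$ on $\partial\Omega$, or in the periodic box $\Omega=[0,L]^3$,
with $\bv$ and $\bbf$ of mean zero. The viscosity $\nu>0$ and the
time-independent force $\bbf$ are fixed throughout. Setting $\alpha=0$
gives the Navier-Stokes equations (NSE).

The system \eqref{nsv} goes back to Oskolkov \cite{Osk}, who proved its
global solvability. In \cite{CLT} it was put forward as a regularization
of the NSE for numerical purposes, and its global attractor was studied
in \cite{KT}. The shell model computations of \cite{LRT} indicate that
its statistics are close to those of the NSE when $\alpha$ is small.
Ramos and Titi \cite{RT} gave this observation a precise form, using the
stationary statistical solutions of Foias \cite{Foias} (see also
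\cite{FMRT}). Their main result, \cite[Theorem 4]{RT}, says that any
sequence of invariant measures of \eqref{nsv} with $\alpha_n\to0$ has a
subsequence converging weakly to a strong stationary statistical
solution of the NSE.

The proof in \cite{RT} uses the $H^2$ bound on the attractor from
\cite{KT}, Tops{\o}e's compactness theorem \cite{Top} for measures on
non-metrizable spaces, and an estimate for $(I+\alpha^2A)^{-1}-I$, where
$A$ is the Stokes operator, obtained from the asymptotics of the
eigenvalues. It also needs Galerkin truncations and a density argument
for the test functionals. A related scheme had been used by Constantin
and Ramos \cite{CR} for an inviscid limit in two dimensions. Later
convergence theorems, by Bronzi and Rosa \cite{BR} for the
Navier-Stokes-$\alpha$ model and by Bronzi, Mondaini and Rosa \cite{BMR}
in an abstract setting, work with measures on spaces of trajectories.
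They rely on Tops{\o}e's theorem as well, together with a convergence
theorem for individual solutions.

We prove the full theorem (Theorem \ref{main} below) without any of
these tools. The proof rests on three observations.

First, we test the NSV dynamics with functionals built from the energy
inner product $(\bu,\bv)+\alpha^2(\nabla\bu,\nabla\bv)$. The operator
$(I+\alpha^2A)^{-1}$ then cancels exactly, and the averaged equations
contain the Navier-Stokes vector field itself. The parameter $\alpha$
survives only inside the argument of a continuous scalar function. One
such functional appears in \cite[Proposition 3]{RT}, in the derivation
of the Reynolds equations, but it is not used there for the limit.

Second, the pair $(\bu,\|\bu\|_{H^1})$ has tight laws in the Polish space
$L^2\times\R$. The classical theorems of Prokhorov and Skorokhod therefore
give random velocity fields that converge weakly in $H^1$ almost surely.
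This is a special case of a theorem of Jakubowski \cite{Jak}, and the
device of an extra coordinate is adapted from his argument; we include
the short proof. Almost sure representations are a standard tool in
stochastic fluid dynamics, see, e.g., \cite{FG}.

Third, we obtain the energy inequality as the limit of the NSV energy
identity, in which the nonlinear term has already vanished. In \cite{RT}
it is deduced instead from the limiting Liouville equation, by a step
that we discuss in Remark~1.

\section{Mathematical setting}

Our notation is the usual one of \cite{CF,FMRT}. Let $\mathcal V$ consist
of the divergence-free fields that are smooth and compactly supported in
$\Omega$ (no-slip case), or are trigonometric polynomials of mean zero
(periodic case). Let $H$ and $V$ be its closures in $L^2(\Omega)^3$ and
$H^1(\Omega)^3$. Their inner products are $(\bu,\bv)$ and
$\Vinner{\bu,\bv}=(\nabla\bu,\nabla\bv)$, with norms $|\cdot|$ and
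$\|\cdot\|$. We assume that $\bbf\in H$.

Closed balls of $V$ are compact in $H$. Since $V$ is separable, it
follows that the Borel subsets of $V$ are the same for the norm topology,
the weak topology, and the topology of $H$, and that they are Borel
subsets of $H$. The inequalities of Poincar\'e and Ladyzhenskaya read
\begin{equation}
\label{PL}
\lambda_1|\bu|^2\le\|\bu\|^2,\qquad
|\bu|_{L^4}^2\le c\,|\bu|^{1/2}\|\bu\|^{3/2},\qquad \bu\in V.
\end{equation}
For $\bu,\bv,\bw\in V$, the form
$b(\bu,\bv,\bw)=\int_\Omega(\bu\cdot\nabla)\bv\cdot\bw\,dx$ satisfies
\begin{equation}
\label{b}
b(\bu,\bv,\bw)=-b(\bu,\bw,\bv),\qquad
|b(\bu,\bv,\bw)|\le|\bu|_{L^4}\|\bv\|\,|\bw|_{L^4}.
\end{equation}
The Navier-Stokes vector field $\bF(\bu)=\bbf-\nu A\bu-B(\bu,\bu)\in V'$
is defined by
\[
\langle\bF(\bu),\bg\rangle=(\bbf,\bg)-\nu\Vinner{\bu,\bg}-b(\bu,\bu,\bg),
\qquad \bu,\bg\in V.
\]

\begin{lemma}
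\label{lemb}
For each $\bg\in V$, the function $\bu\mapsto b(\bu,\bu,\bg)$ is weakly
sequentially continuous on $V$, and
$|b(\bu,\bu,\bg)|\le c\,|\bu|^{1/2}\|\bu\|^{3/2}\|\bg\|$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{b}, $b(\bu,\bu,\bg)=-b(\bu,\bg,\bu)$ is a
quadratic form in $\bu$ that is continuous for the $L^4$ norm, and the
bound follows from \eqref{PL}. A weakly convergent sequence in $V$ is
bounded in $V$ and converges in $H$, so it converges in $L^4$ by
\eqref{PL}. $\quad\Box$

\section{Energy balance for the NSV model}

For $\alpha>0$ put
\[
(\bu,\bv)_\alpha=(\bu,\bv)+\alpha^2\Vinner{\bu,\bv},\qquad
|\bu|_\alpha^2=(\bu,\bu)_\alpha.
\]
This is an equivalent inner product on $V$. By the Riesz theorem we may
define $\bG_\alpha:V\to V$ by
\begin{equation}
\label{G}
(\bG_\alpha(\bu),\bg)_\alpha=\langle\bF(\bu),\bg\rangle,\qquad \bg\in V.
\end{equation}
The weak form of \eqref{nsv} is then the ordinary differential equation
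$\bv'=\bG_\alpha(\bv)$ in $V$. By \eqref{PL} and \eqref{b}, $\bG_\alpha$
is a continuous polynomial of degree two, so it is Lipschitz on bounded
sets.

Let $M=|\bbf|/(\nu\lambda_1^{1/2})$. Since
$(\bbf,\bu)\le\nu M\|\bu\|\le\frac\nu2(M^2+\|\bu\|^2)$, we have
\begin{equation}
\label{Q}
Q(\bu):=\nu\|\bu\|^2-(\bbf,\bu)\ge\frac\nu2\left(\|\bu\|^2-M^2\right).
\end{equation}
Taking $\bg=\bu$ in \eqref{G} and using $b(\bu,\bu,\bu)=0$ gives the
energy balance
\begin{equation}
\label{energy}
(\bG_\alpha(\bu),\bu)_\alpha=-Q(\bu).
\end{equation}
In particular, $\frac{d}{dt}|\bv|_\alpha^2\le\nu M^2$ along solutions, so
they do not blow up. Picard's theorem now yields the solution semigroup
$S^\alpha(t):V\to V$, $t\ge0$, of \cite{Osk}. Its orbits are $C^1$ curves
in $V$, and $(t,\bu)\mapsto S^\alpha(t)\bu$ is continuous.

\section{Invariant measures for the NSV model}

A Borel probability measure $\mu^\alpha$ on $V$ is \emph{invariant} if
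$\mu^\alpha(S^\alpha(t)^{-1}E)=\mu^\alpha(E)$ for all $t\ge0$ and all
Borel sets $E$. The next proposition contains all that we need about such
measures. Its proof combines two classical arguments, averaging along the
flow and localizing to energy shells; see \cite[Chapter IV]{FMRT} and
\cite[Propositions 1 and 2]{RT}.

\begin{prop}
\label{inv}
Let $\mu^\alpha$ be invariant, and put
$R_\alpha^2=(\lambda_1^{-1}+\alpha^2)M^2$.
\begin{enumerate}
\item[(i)] For every continuous, compactly supported $\rho:\R\to\R$,
\[
\int_V\rho(|\bu|_\alpha^2)\,Q(\bu)\,d\mu^\alpha(\bu)=0.
\]
\item[(ii)] $|\bu|_\alpha\le R_\alpha$ for $\mu^\alpha$-almost every
$\bu$, and $\int_V\|\bu\|^2d\mu^\alpha(\bu)\le M^2$.
\item[(iii)] For every $\psi\in C^1(\R^m)$ and $\bg_1,\dots,\bg_m\in V$,
\[
\int_V\sum_{j=1}^m\partial_j\psi\big((\bu,\bg_1)_\alpha,\dots,
(\bu,\bg_m)_\alpha\big)\,\langle\bF(\bu),\bg_j\rangle\,
d\mu^\alpha(\bu)=0.
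\]
\end{enumerate}
\end{prop}

\noindent{\bf Proof.} For $\Phi\in C^1(V)$, let
$\dot\Phi(\bu)=D\Phi(\bu)[\bG_\alpha(\bu)]$ be its derivative along the
flow, so that
\[
\Phi(S^\alpha(1)\bu)-\Phi(\bu)=\int_0^1\dot\Phi(S^\alpha(t)\bu)\,dt.
\]
Suppose that $\Phi$ and $\dot\Phi$ are bounded outside a
$\mu^\alpha$-null set. Integrating in $\bu$, and using invariance and
Fubini's theorem, we get
\begin{equation}
\label{stat}
\int_V\dot\Phi\,d\mu^\alpha=0.
\end{equation}

(i) Take $\Phi(\bu)=\int_0^{|\bu|_\alpha^2}\rho(s)\,ds$. By
\eqref{energy}, $\dot\Phi(\bu)=-2\rho(|\bu|_\alpha^2)Q(\bu)$. Both
functions are bounded on $V$, so \eqref{stat} applies.

(ii) If $|\bu|_\alpha>R_\alpha$, then $\|\bu\|>M$ by \eqref{PL}, and so
$Q(\bu)>0$ by \eqref{Q}. For $k>R_\alpha^2$, apply (i) with a function
$\rho$ that is positive on $(R_\alpha^2,k)$ and zero elsewhere. It shows
that $\{R_\alpha^2<|\bu|_\alpha^2<k\}$ is a null set. As $k$ is
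arbitrary, the first claim follows. Now (i) with $\rho=1$ on
$[0,R_\alpha^2]$ gives $\int_VQ\,d\mu^\alpha=0$, and \eqref{Q} gives the
second claim.

(iii) Take
$\Phi(\bu)=\psi((\bu,\bg_1)_\alpha,\dots,(\bu,\bg_m)_\alpha)$. By
\eqref{G}, $\dot\Phi$ is the integrand in (iii). Both functions are
bounded on the ball $\{|\bu|_\alpha\le R_\alpha\}$, which has full
measure, so \eqref{stat} applies. $\quad\Box$

\section{Statistical convergence to the $3$D Navier-Stokes equations}

We use two textbook results from probability theory. The first combines
the theorems of Prokhorov and Skorokhod \cite[Theorems 5.1 and 6.7]{Bil}.

\begin{thm}
\label{PS}
Let $\{\pi_n\}$ be Borel probability measures on a complete separable
metric space. Suppose that for each $\varepsilon>0$ there is a compact
set $K$ with $\pi_n(K)\ge1-\varepsilon$ for all $n$. Then, along a
subsequence, there are random variables with laws $\pi_n$, defined on a
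common probability space, that converge almost surely.
\end{thm}

The second is Vitali's theorem, in the following form. If real random
variables $X_n$ converge almost surely to $X$, and
$\sup_n\E|X_n|^q<\infty$ for some $q>1$, then $X$ is integrable and
$\E X_n\to\E X$.

\begin{lemma}
\label{rep}
Let $\{\mu_n\}$ be Borel probability measures on $V$ with
$\int_V\|\bu\|^2d\mu_n\le M^2$. Then, along a subsequence, there are
$V$-valued random variables $\bU_n$ and $\bU$ such that $\bU_n$ has law
$\mu_n$ and, almost surely, $\bU_n\rightharpoonup\bU$ weakly in $V$.
\end{lemma}

\noindent{\bf Proof.} Let $\pi_n$ be the image of $\mu_n$ in $H\times\R$
under $\bu\mapsto(\bu,\|\bu\|)$. The set $\{\|\bu\|\le k\}\times[0,k]$ is
compact in $H\times\R$, and its $\pi_n$-measure is at least $1-M^2/k^2$
by Chebyshev's inequality. Along a subsequence, Theorem \ref{PS} gives
pairs $(\bU_n,r_n)$ with laws $\pi_n$ that converge almost surely in
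$H\times\R$ to some $(\bU,r)$. By the definition of $\pi_n$, almost
surely $\bU_n\in V$ and $r_n=\|\bU_n\|$, and $\bU_n$ has law $\mu_n$.
Thus, almost surely, $\{\bU_n\}$ is bounded in $V$ and converges to $\bU$
in $H$. This forces $\bU\in V$ and $\bU_n\rightharpoonup\bU$ in $V$.
$\quad\Box$

\medskip

The following notion is that of \cite[Definitions 3 and 4]{RT}.

\begin{definition}
\label{ssss}
A Borel probability measure $\mu$ on $V$ is a strong stationary
statistical solution of the $3$D NSE if it has these three properties.
\begin{enumerate}
\item[(1)] $\displaystyle\int_V\|\bu\|^2d\mu(\bu)<\infty$.
\item[(2)] $\displaystyle\int_V\langle\bF(\bu),\Psi'(\bu)\rangle\,
d\mu(\bu)=0$ whenever $\Psi(\bu)=\psi((\bu,\bg_1),\dots,(\bu,\bg_m))$
with $\psi\in C^1(\R^m)$ and $\bg_1,\dots,\bg_m\in V$. Here
\[
\Psi'(\bu)=\sum_{j=1}^m
\partial_j\psi\big((\bu,\bg_1),\dots,(\bu,\bg_m)\big)\,\bg_j.
\]
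\item[(3)] $\displaystyle\int_{\{E_1\le|\bu|^2<E_2\}}
\big[\nu\|\bu\|^2-(\bbf,\bu)\big]\,d\mu(\bu)\le0$ whenever
$0\le E_1<E_2<\infty$.
\end{enumerate}
\end{definition}

\begin{thm}[Ramos and Titi \cite{RT}]
\label{main}
Let $\alpha_n>0$ tend to zero, and let $\mu^{\alpha_n}$ be an invariant
probability measure for $S^{\alpha_n}(t)$. There is a strong stationary
statistical solution $\mu$ of the $3$D NSE such that, along a
subsequence,
\begin{equation}
\label{conv}
\lim_{n\to\infty}\int_V\Phi(\bu)\,d\mu^{\alpha_n}(\bu)
=\int_V\Phi(\bu)\,d\mu(\bu)
\end{equation}
for every bounded, weakly continuous $\Phi:V\to\R$.
\end{thm}

\noindent{\bf Proof.} By Proposition \ref{inv}(ii), Lemma \ref{rep}
applies to $\mu_n=\mu^{\alpha_n}$. Pass to the subsequence it provides,
and let $\mu$ be the law of $\bU$. If $\Phi$ is bounded and weakly
continuous, then $\Phi(\bU_n)\to\Phi(\bU)$ almost surely, and dominated
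convergence gives \eqref{conv}.

Put $R=\sup_nR_{\alpha_n}<\infty$. Proposition \ref{inv}(ii) says that
\begin{equation}
\label{bounds}
|\bU_n|\le|\bU_n|_{\alpha_n}\le R\ \text{ almost surely},\qquad
\E\|\bU_n\|^2\le M^2.
\end{equation}
Almost surely, $\{\bU_n\}$ is bounded in $V$ and converges to $\bU$ in
$H$. The terms carrying the factor $\alpha_n^2$ therefore disappear in
the limit: almost surely,
\begin{equation}
\label{limits}
|\bU_n|_{\alpha_n}^2\to|\bU|^2,\qquad
(\bU_n,\bg)_{\alpha_n}\to(\bU,\bg)\quad\text{for all }\bg\in V.
\end{equation}

\smallskip
\noindent\emph{Condition 1.} The norm of $V$ is weakly lower
semicontinuous, so Fatou's lemma and \eqref{bounds} give
$\E\|\bU\|^2\le M^2$.

\smallskip
\noindent\emph{Condition 2.} Let $\Psi$ be as in Definition \ref{ssss},
and set
\[
X_n=\sum_{j=1}^m\partial_j\psi\big((\bU_n,\bg_1)_{\alpha_n},\dots,
(\bU_n,\bg_m)_{\alpha_n}\big)\,\langle\bF(\bU_n),\bg_j\rangle.
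\]
By Proposition \ref{inv}(iii), $\E X_n=0$. By \eqref{limits} and Lemma
\ref{lemb}, $X_n\to\langle\bF(\bU),\Psi'(\bU)\rangle$ almost surely.
Since $|(\bU_n,\bg_i)_{\alpha_n}|\le R\,|\bg_i|_{\alpha_n}$, the argument
of $\partial_j\psi$ stays in a fixed compact set. Lemma \ref{lemb} and
\eqref{bounds} then give $|X_n|\le C(1+\|\bU_n\|^{3/2})$, with a
deterministic constant $C$ independent of $n$. Hence
$\sup_n\E|X_n|^{4/3}<\infty$. By Vitali's theorem,
$\langle\bF(\bU),\Psi'(\bU)\rangle$ is integrable and has mean zero.

\smallskip
\noindent\emph{Condition 3.} Let $\rho:\R\to[0,1]$ be continuous and
compactly supported, and set $Y_n=\rho(|\bU_n|_{\alpha_n}^2)Q(\bU_n)$. By
Proposition \ref{inv}(i), $\E Y_n=0$, and by \eqref{Q},
$Y_n\ge-\nu M^2/2$. Almost surely, the first factor of $Y_n$ tends to
$\rho(|\bU|^2)\ge0$ by \eqref{limits}, while the second is a bounded
sequence with $\liminf_nQ(\bU_n)\ge Q(\bU)$. Fatou's lemma gives
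\[
\int_V\rho(|\bu|^2)\,Q(\bu)\,d\mu(\bu)
\le\E\Big[\liminf_{n\to\infty}Y_n\Big]\le0.
\]
The indicator of $[E_1,E_2)$ is a pointwise limit of such functions: take
$\rho_k=1$ on $[E_1,E_2-1/k]$ and $\rho_k=0$ outside $(E_1-1/k,E_2)$.
Since $Q\in L^1(\mu)$ by Condition 1, dominated convergence yields
Condition 3. $\quad\Box$

\medskip

\noindent{\bf Remark 1.} In the arXiv version of \cite{RT}, Condition 3
is derived from Condition 2 with $\Psi(\bu)=\frac12\chi(|P_m\bu|^2)$,
where $P_m$ is the Galerkin projector. Fatou's lemma is applied there, as
$m\to\infty$, to the term $\chi'(|P_m\bu|^2)\,b(\bu,\bu,P_m\bu)$. This
term has no sign, and no integrable lower bound for it is given. Lemma
\ref{lemb} bounds it uniformly in $m$ only by $C\|\bu\|^{5/2}$, which
Condition 1 does not control. The term never arises in the proof above.

\medskip

\noindent{\bf Remark 2.} The force enters only as a bounded linear
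functional on $V$. The proof therefore works unchanged for $\bbf\in V'$,
with $M=\|\bbf\|_{V'}/\nu$.

\medskip

The same argument covers the mean kinetic energy and the mean energy
transfer, which are the subject of \cite[Theorems 5 and 6]{RT}. Let
$\{\bw_j\}$ be an orthonormal basis of $H$ with $A\bw_j=\lambda_j\bw_j$.
The net rate of energy transfer through a finite wavenumber $\kappa$ can
be written as
\[
e_\kappa(\bu)=\sum_{\lambda_j<\kappa^2}(\bu,\bw_j)\,b(\bu,\bu,\bw_j).
\]

\begin{cor}
Along the subsequence constructed above, \eqref{conv} also holds for
$\Phi(\bu)=|\bu|^2$ and for $\Phi=e_\kappa$.
\end{cor}

\noindent{\bf Proof.} In both cases, Lemma \ref{lemb} and \eqref{bounds}
show that $\Phi(\bU_n)\to\Phi(\bU)$ and
$|\Phi(\bU_n)|\le C(1+\|\bU_n\|^{3/2})$ almost surely. Vitali's theorem
applies with $q=4/3$. $\quad\Box$

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures},
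2nd ed., Wiley, New York, 1999.

\bibitem{BMR} A. C. Bronzi, C. F. Mondaini and R. M. S. Rosa, On the
convergence of trajectory statistical solutions, arXiv:2412.02117.

\bibitem{BR} A. C. Bronzi and R. M. S. Rosa, On the convergence of
statistical solutions of the 3D Navier-Stokes-$\alpha$ model as $\alpha$
vanishes, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 19--49.

\bibitem{CLT} Y. Cao, E. M. Lunasin and E. S. Titi, Global well-posedness
of the three-dimensional viscous and inviscid simplified Bardina
turbulence models, \emph{Commun. Math. Sci.} 4 (2006), 823--848.

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier-Stokes Equations},
University of Chicago Press, 1988.

\bibitem{CR} P. Constantin and F. Ramos, Inviscid limit for damped and
driven incompressible Navier-Stokes equations in $\R^2$, \emph{Comm.
Math. Phys.} 275 (2007), 529--551.

\bibitem{FG} F. Flandoli and D. Gatarek, Martingale and stationary
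solutions for stochastic Navier-Stokes equations, \emph{Probab. Theory
Related Fields} 102 (1995), 367--391.

\bibitem{Foias} C. Foias, Statistical study of Navier-Stokes equations I,
II, \emph{Rend. Sem. Mat. Univ. Padova} 48 (1972), 219--348; 49 (1973),
9--123.

\bibitem{FMRT} C. Foias, O. Manley, R. Rosa and R. Temam,
\emph{Navier-Stokes Equations and Turbulence}, Cambridge University
Press, 2001.

\bibitem{Jak} A. Jakubowski, The almost sure Skorokhod representation for
subsequences in nonmetric spaces, \emph{Theory Probab. Appl.} 42 (1998),
167--174.

\bibitem{KT} V. K. Kalantarov and E. S. Titi, Global attractors and
determining modes for the 3D Navier-Stokes-Voight equations, \emph{Chin.
Ann. Math. Ser. B} 30 (2009), 697--714.

\bibitem{LRT} B. Levant, F. Ramos and E. S. Titi, On the statistical
properties of the 3D incompressible Navier-Stokes-Voigt model,
\emph{Commun. Math. Sci.} 8 (2010), 277--293.

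\bibitem{Osk} A. P. Oskolkov, The uniqueness and solvability in the large
of boundary value problems for the equations of motion of aqueous
solutions of polymers, \emph{Zap. Nauchn. Sem. LOMI} 38 (1973), 98--136.

\bibitem{RT} F. Ramos and E. S. Titi, Invariant measures for the 3D
Navier-Stokes-Voigt equations and their Navier-Stokes limit,
\emph{Discrete Contin. Dyn. Syst.} 28 (2010), 375--403. Statements are
numbered as in arXiv:0910.1386 (October 2009).

\bibitem{Top} F. Tops{\o}e, Compactness in spaces of measures,
\emph{Studia Math.} 36 (1970), 195--212.

\end{thebibliography}

\end{document}
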